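\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Artin representations in Mordell--Weil groups]
{Artin representations in Mordell--Weil groups of elliptic curves
in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Suppose that you are handed a finite Galois extension $L/K$ and an
irreducible complex representation $\rho$ of $\Gal(L/K)$, and are asked for
an elliptic curve $E/K$ such that $\rho$ occurs in $E(L)\otimes\C$.
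If $\rho$ is a quadratic character, you can twist a curve of positive rank.
If it comes from a field of small degree, you can pass a plane cubic through
a set of conjugate points. If it is self-dual, you can try to arrange root
number $-1$ and trust the Birch--Swinnerton-Dyer conjecture.
None of this helps with a character of order 101, say: there are too many
points to interpolate, and the functional equation forces nothing.

Whether such a curve always exists is a problem of Rohrlich, who posed it
over number fields.\footnote{See \cite{RohR}, which treats the constituents of
permutation representations of degree at most~9, and \cite{RohG} for the
approach by root numbers. Liu and Lorenzini \cite{LL} study the weaker
question of finding a point that generates a given field.}
We show that in positive characteristic the answer is {\em always yes\/},
and that $\rho$ can be made to occur as often as one likes.
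The method says nothing about number fields, where the problem remains open.

The points come from identities like the following one.
In characteristic~3, if $w^{16}+uw^4+1=0$, then for every $h$ the curve
$$
  (h+u^3h^3+h^9)\,y^2=x^3-x
$$
passes through the point
$$
  x=hw^2+(uh+h^3)w^6,\qquad y=w^9 .
$$
The equation involves $u$ but not $w$, so the curve picks up all sixteen
conjugate points at once. As we shall see, the shape of the polynomial
satisfied by $w$ is irrelevant, and so is its degree.

Call a field of characteristic $p>0$ {\em transcendental\/} if it is not
algebraic over $\F_p$; over the remaining fields of characteristic $p$ all
points are torsion. An abelian variety is {\em supersingular\/} if it is
geometrically isogenous to a power of a supersingular elliptic curve.
For odd $p$ we write $A_c$ for the quadratic twist of $A/K$ by $c\in K^*$.

\begin{theorem}\label{main}
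Let $K$ be a transcendental field of characteristic $p$, let $L/K$ be a
finite Galois extension with group $G$, and let $r\ge1$. Then there is an
elliptic curve $E/K$ such that $E(L)$ contains a submodule isomorphic to
$\Z[G]^r$. More precisely,
\begin{enumerate}
\item if $p$ is odd, every non-zero supersingular abelian variety $A/K$ has
a quadratic twist with $\Z[G]^r\subset A_c(L)$;
\item if $p=2$ or $3$, one can choose $E$ with $j$-invariant transcendental
over $\F_p$.
\end{enumerate}
If $K$ is finitely generated, there are infinitely many such classes
$c\in K^*/K^{*2}$ in $(1)$, and infinitely many such $j$-invariants in $(2)$.
\end{theorem}

Since there is a supersingular elliptic curve over $\F_p$ for every $p$,
the two cases cover all characteristics.\footnote{For trivial $G$ the theorem
says that ranks are unbounded. Over $\F_p(u)$ this is due to Tate and
Shafarevich \cite{TS}, who introduced twists of supersingular curves for the
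purpose, and to Ulmer \cite{Ulm} for non-constant $j$.}
Thus every $\Z[G]$-lattice embeds in the Mordell--Weil group of an elliptic
curve, and one curve serves for all representations of $G$ simultaneously.
For instance, given $c_1,\dots,c_m\in K^*$ with $p$ odd, there is an elliptic
curve whose twists by the $c_i$ {\em all\/} have rank at least $r$.

The curves are specialisations of the following families.

\begin{theorem}\label{generic}
Let $K$, $L$, $G$ and $r$ be as above, and let $\mathcal A_t$ be one of
\begin{enumerate}
\item[(a)] the twist $A_t$ of a $K$-simple supersingular abelian variety $A$,
for $p$ odd;
\item[(b)] the curve $y^2+xy=x^3+t$, for $p=2$;
\item[(c)] the curve $y^2=x^3+x^2+t$, for $p=3$.
\end{enumerate}
Put $\Lambda=\End_K A$ in case {\rm (a)} and $\Lambda=\Z$ otherwise.
Then there is a polynomial $t\in K[h]$ with $dt/dh=1$ such that
$\mathcal A_t(L(h))$ contains $\Lambda[G]^r$.
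\end{theorem}

\begin{proof}
We are free to enlarge $L$, because the invariants of $\Lambda[G]$ under a
normal subgroup $N$ are isomorphic to $\Lambda[G/N]$.

\smallskip\noindent
{\em Step 1: points from Artin--Schreier equations.}\footnote{Base change along
$z^q-z=t$ over a finite field is a familiar source of large Mordell--Weil
groups, see Elkies \cite{Elk} and Pries--Ulmer \cite{PU}. Here the
Artin--Schreier covers have non-constant coefficients, and $G$ permutes them.}
In each case we give Laurent polynomials $a(w),b(w)$ over $\F_p$ such that a
solution of
\begin{equation}\label{AS}
  z^p-z=a(w)\,t+b(w)
\end{equation}
with $w$ invertible yields a point $P(w,z)$ of $\mathcal A_t$, and
\begin{equation}\label{trace}
  \sum_{\lambda\in\F_p}P(w,z+\lambda)=0 .
\end{equation}

In cases (b) and (c), take $a=-w^{-p}$ and $b=w$, and set
$$
  P(w,z)=(w,\,wz)\quad\text{in (b)},\qquad\qquad
  P(w,z)=(wz,\,wz-w^2)\quad\text{in (c)}.
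$$
Substituting into the equation of the curve gives \eqref{AS} multiplied by
$w^p$. The points in \eqref{trace} are the affine points of the curve on the
line $x=w$, respectively $y=x-w^2$, so they add up to~0.

In case (a), take $a=w^2$ and $b=0$, and consider the hyperelliptic curve
$$
  R:\quad y^2=z^p-z .
$$
Its Frobenius eigenvalues over $\F_p$ are quadratic Gauss sums, up to sign,
so its Jacobian is supersingular. Hence there is a non-zero homomorphism
$\Jac R\to A$ over $\bar K$. Homomorphisms of abelian varieties are defined
over separable extensions, so after enlarging $L$ we may suppose that it is
defined over $L$. Embedding $R$ in its Jacobian by means of the point at
infinity, we get a non-constant morphism $\phi:R\to A$ over $L$ with
$\phi(z,-y)=-\phi(z,y)$. It therefore twists to a morphism from
$ty^2=z^p-z$ to $A_t$, and we let $P(w,z)$ be the image of $(z,w)$. In other
words,
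$$
  P(w,z)=\phi(z,w\sqrt t\,)
$$
once $A_t$ is identified with $A$ by adjoining $\sqrt t$. The points
$(z+\lambda,w\sqrt t\,)$ form a fibre of the function $y$ on $R$. This fibre
is linearly equivalent to $p\cdot\infty$, which gives~\eqref{trace}.
The same holds for every Galois conjugate of $\phi$.

\smallskip\noindent
{\em Step 2: choosing $w$.}
Let $M=L^r$, an \'etale $K$-algebra of dimension $n=r|G|$, and let $J$ be the
set of $K$-algebra homomorphisms $M\to L$. The group $G$ acts freely on $J$,
with $r$ orbits. For $m\in M$ and $j\in J$ write $m_j=j(m)$.

Choose $w\in M^*$ such that
\begin{equation}\label{moore}
  \det\bigl(a(w_j)^{p^i}\bigr)_{j\in J,\;0\le i<n}\ne0 .
\end{equation}
This is possible: the determinant is a non-zero Laurent polynomial in the
$w_j$, and $M$ is Zariski dense in $M\otimes_K\bar K=\bar K^J$ because $K$ is
infinite. Condition \eqref{moore} says that the elements $a(w)^{p^i}$ with
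$0\le i<n$ form a $K$-basis of $M$. It also implies that the $a(w_j)$ are
linearly independent over $\F_p$.

As $a$ is a monomial, \eqref{moore} is unaffected by scaling $w$ by an element
of $K^*$. Scaling by a suitable power of a transcendental element, we may
assume that every $w_j$ is transcendental over $\F_p$.

\smallskip\noindent
{\em Step 3: choosing $t$.}
Write $a=a(w)$ and $b=b(w)$. Set $\beta_n=h$, and expand $-b-ha^{p^n}$ in the
above basis to find $\beta_0,\dots,\beta_{n-1}\in K[h]$ with
$$
  \sum_{i=0}^n\beta_i\,a^{p^i}+b=0 \qquad\text{in }M[h].
$$
Now put\footnote{For $b=0$ this is essentially Ore's adjoint \cite{Ore} of the
additive polynomial satisfied by $a$.}
$$
  t=\sum_{i=0}^n\beta_i^{\,p^{n-i}}\in K[h].
$$
All terms except $\beta_n=h$ are $p$th powers, so $dt/dh=1$.
Modulo the additive subgroup $\{z^p-z: z\in M[h]\}$, every element of $M[h]$
is congruent to its $p$th power. Therefore
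$$
  a^{p^n}t+b^{p^n}
  \;=\;\sum_{i=0}^n\bigl(\beta_i\,a^{p^i}\bigr)^{p^{n-i}}+b^{p^n}
  \;\equiv\;\sum_{i=0}^n\beta_i\,a^{p^i}+b\;=\;0 .
$$
Replace $w$ by $w^{p^n}$. This preserves the conditions of Step~2, and
\eqref{AS} now has a solution $z\in M[h]$. We obtain a point $P(w,z)$ of
$\mathcal A_t$ over $M\otimes_KK(h)$. Its images $P_j\in\mathcal A_t(L(h))$
under the maps $j\in J$ satisfy $\sigma P_j=P_{\sigma j}$ for $\sigma\in G$.
It remains to show that they are independent over $\Lambda$.

\smallskip\noindent
{\em Step 4: independence.}
First, each $P_j$ has infinite order. In case (a), the point
$(z_j,w_j\sqrt t\,)$ is a generic point of $R$ over $\bar K$. Its image under a
non-constant morphism is not in $A(\bar K)$, and so is not torsion. In cases
(b) and (c) the curve is defined over $\F_p(t)$, so the coordinates of its
torsion points are algebraic over $\F_p(t)$. But $w_j$ is transcendental over
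$\F_p$ and $t$ is transcendental over $L$, so $w_j$ is not algebraic over
$\F_p(t)$. Since $w_j=x(P_j)$, respectively $w_j^2=x(P_j)-y(P_j)$, the point
$P_j$ is not torsion.

Next, let $F=\bar K(t)$, and let $F'\subset\bar K(h)$ be generated over $F$ by
the $z_j$. They satisfy
$$
  z_j^p-z_j=a(w_j)\,t+b(w_j)\qquad(j\in J).
$$
A non-trivial $\F_p$-linear combination of the right-hand sides has a simple
pole at $t=\infty$, so it is not of the form $f^p-f$ with $f\in F$. By
Artin--Schreier theory, $\Gal(F'/F)=\F_p^J$, where the $j$th factor $H_j$
translates $z_j$ and fixes the other $z_i$. Now $\mathcal A_t$ and the action
of $\Lambda$ are defined over $F$, and all the $P_i$ are defined over~$F'$. By
\eqref{trace}, the operator
$$
  p-\sum_{\tau\in H_j}\tau
$$
sends $P_j$ to $pP_j$, and it kills $P_i$ for $i\ne j$. Applied to a relation
$\sum_i\alpha_iP_i=0$ with $\alpha_i\in\Lambda$, it gives $p\,\alpha_jP_j=0$.
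Non-zero elements of $\Lambda$ are isogenies and $P_j$ has infinite order, so
$\alpha_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The extension $L/K$ and the variety $A$ descend to a finitely generated
transcendental subfield of $K$. So we may assume that $K$ is finitely
generated, and hence Hilbertian. In (1) we may also replace $A$ by a
$K$-simple abelian subvariety.

Take the family given by Theorem \ref{generic}. N\'eron's specialisation
theorem (\cite{Lan} Ch.~9, \S6) says that, for an abelian variety over $L(h)$
with $L$ finitely generated, the specialisation map on $L(h)$-points is
injective for all values of $h$ in a Hilbert subset of $L$. As $L/K$ is finite
and separable, this subset contains a Hilbert subset of $K$ (\cite{Lan} Ch.~9,
\S3). For $h_0$ in the latter and $c=t(h_0)\ne0$, specialisation commutes with
$G$ and $\Lambda$, so
\begin{equation}\label{spec}
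  \Lambda[G]^r\subset\mathcal A_c(L).
\end{equation}

The polynomial $t$ is non-constant and square-free. In case (a), Hilbert
irreducibility thus allows us to keep $c$ out of any finite set of square
classes. In cases (b) and (c) the $j$-invariant is $-1/c$. It takes infinitely
many values as $h_0$ varies, and only finitely many elements of $K$ are
algebraic over $\F_p$.
\end{proof}

\subsubsection*{Central zeros}

Over a global function field the points account for zeros of $L$-functions.
Central zeros are usually produced from the sign in a functional equation, as
in \cite{UlmL}, and this requires some form of self-duality. Here none is
needed.\footnote{For the trivial representation of $\F_q(u)$, infinitely many
quadratic characters with a central zero were constructed by Li \cite{Li},
also from maps to a supersingular abelian variety.}

\begin{corollary}
Let $K$ be a global function field of odd characteristic, $\rho$ a non-zero
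Artin representation of $K$, and $m\ge1$. Then
$$
  \ord_{s=1/2}L(\rho\otimes\chi,s)\ge m
$$
for infinitely many quadratic characters $\chi$ of $K$.
\end{corollary}

\begin{proof}
Let $\F_q$ be the constant field of $K$, and let $\rho$ factor through
$G=\Gal(L/K)$. Fix a prime $\ell\ne p$ and identify $\bar\Q_\ell$ with $\C$.
By Honda--Tate theory there is a simple supersingular abelian variety $A/\F_q$
which has $\sqrt q$ as a Frobenius eigenvalue, with multiplicity $d$, say.
It remains simple over $K$. Take $c$ as in \eqref{spec} with $r=dm$, and not a
square in $L$. Let $\chi$ be the character of $K(\sqrt c\,)/K$ and $C/\F_q$ the
smooth projective curve with function field $L(\sqrt c\,)$.

Write $V_A$ for the $\sqrt q$-eigenspace of Frobenius on
$H^1(A_{\bar\F_q},\bar\Q_\ell)$, and $V_C$ for the $\chi$-part of the
$\sqrt q$-eigenspace on $H^1(C_{\bar\F_q},\bar\Q_\ell)$. A point of $A_c(L)$ is a
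morphism $C\to A$ which changes sign with $\sqrt c$, and pulling back
cohomology gives an injection
$$
  A_c(L)\otimes\bar\Q_\ell\;\hookrightarrow\;
  \Hom_{\rm Frob}\bigl(H^1(A_{\bar\F_q},\bar\Q_\ell),\,
  H^1(C_{\bar\F_q},\bar\Q_\ell)^\chi\bigr).
$$
Frobenius acts semisimply on the cohomology of $A$, so the projector onto $V_A$
is a non-zero element of $\Lambda\otimes\bar\Q_\ell$. Applying it to
\eqref{spec}, we find that $\Hom(V_A,V_C)\cong V_C^{\,d}$ contains $dm$ copies
of the regular representation of $G$. So $V_C$ contains $m$ copies. By the
cohomological formula for Artin $L$-functions, $L(\rho\otimes\chi,s)$ vanishes
to order at least $m$ at $s=1/2$.
\end{proof}

\subsubsection*{Classification}

One may ask which other curves could be twisted in Theorem~\ref{main}(1).
Among constant curves there are none.

\begin{proposition}
For an elliptic curve $E$ over $\bar\F_p$ with $p$ odd, the following are
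equivalent:
\begin{enumerate}
\item $E$ is supersingular;
\item for every transcendental field $K\supset\bar\F_p$, every finite Galois
extension $L/K$ and every irreducible representation $\rho$ of $\Gal(L/K)$,
there is a $c\in K^*$ such that $\rho$ occurs in $E_c(L)\otimes\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)$. Conversely, suppose that
$E:y^2=f(x)$ is ordinary. Let the alternating group $G={\rm Alt}_7$ permute the
variables of $L=\bar\F_p(u_1,\dots,u_7)$, and let $K=L^G$. We claim that
$E_c(L)=E_c(K)$ for every $c\in K^*$.

Let $P=(x,y)$ be an $L$-point of $cy^2=f(x)$ and $(x',y')$ a conjugate of it.
If $x$ and $x'$ were algebraically independent, then $(x,x',cyy')$ would define
a dominant rational map from affine 7-space to the Kummer surface
$v^2=f(x)f(x')$ of $E\times E$. This K3 surface would then be unirational, so
it would have Picard number $b_2=22$ by Shioda \cite{Shi}. However, its Picard
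number is~20.

Thus the field generated over $\bar\F_p$ by the conjugates of $x$ has
transcendence degree at most 1. By the generalised L\"uroth theorem it is
$\bar\F_p$ or a rational function field in one variable. The group $G$ is
simple, and does not embed in $\PGL_2(\bar\F_p)$ by Dickson's classification of
its finite subgroups. So $G$ fixes $x$, and moves $P$ at most by a sign. As $G$
has no subgroup of index 2, it fixes $P$.
\end{proof}

The same argument applies to any elliptic curve over $\bar\Q$, so
Theorem~\ref{main}(1) has no counterpart valid for all fields of
characteristic~0. Note also that for $p\ge5$ the curves we construct have
constant $j$-invariant, and we do not know whether this can be avoided. For
$p=2$ and $3$ it can, and the curves have a very simple shape: for example, every
irreducible Artin representation of $\F_2(u)$ occurs in the Mordell--Weil group
of
$$
  E:\quad y^2+xy=x^3+c
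$$
for infinitely many $c\in\F_2(u)$.

\begin{thebibliography}{99}

\bibitem{Elk}
N. D. Elkies, Mordell--Weil lattices in characteristic 2, I: Construction and
first properties, Internat. Math. Res. Notices (1994), no. 8, 343--361.

\bibitem{Lan}
S. Lang, Fundamentals of Diophantine Geometry, Springer, 1983.

\bibitem{Li}
W. Li, Vanishing of hyperelliptic $L$-functions at the central point,
J. Number Theory 191 (2018), 85--103.

\bibitem{LL}
Q. Liu, D. Lorenzini, New points on curves, Acta Arith. 186 (2018), 101--141.

\bibitem{Ore}
O. Ore, On a special class of polynomials, Trans. Amer. Math. Soc. 35 (1933),
559--584.

\bibitem{PU}
R. Pries, D. Ulmer, Arithmetic of abelian varieties in Artin--Schreier
extensions, Trans. Amer. Math. Soc. 368 (2016), 8553--8595.

\bibitem{RohG}
D. E. Rohrlich, Galois theory, elliptic curves, and root numbers,
Compositio Math. 100 (1996), 311--349.

\bibitem{RohR}
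D. E. Rohrlich, Realization of some Galois representations of low degree in
Mordell--Weil groups, Math. Res. Lett. 4 (1997), 123--130.

\bibitem{Shi}
T. Shioda, An example of unirational surfaces in characteristic $p$,
Math. Ann. 211 (1974), 233--236.

\bibitem{TS}
J. Tate, I. R. Shafarevich, The rank of elliptic curves,
Dokl. Akad. Nauk SSSR 175 (1967), 770--773.

\bibitem{Ulm}
D. Ulmer, Elliptic curves with large rank over function fields,
Ann. of Math. 155 (2002), 295--315.

\bibitem{UlmL}
D. Ulmer, $L$-functions with large analytic rank and abelian varieties with
large algebraic rank over function fields, Invent. Math. 167 (2007), 379--408.

\end{thebibliography}

\end{document}
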